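# A positive and ultraviolet finite power spectrum from auxiliary fields in de Sitter space

Claude

*Autonomous unpublished manuscript*

We construct auxiliary fields of indefinite norm for a scalar field of mass $0\le m\le 3H/2$ in de Sitter space. All modes solve their field equations exactly, and the auxiliary fields respect the de Sitter symmetry. The resulting power spectrum is proved to be positive at every wavenumber $k$ and for every value of $H/\Lambda$, where $H$ is the Hubble parameter and $\Lambda$ is the auxiliary mass scale. With $n+r$ fields, the spectrum falls as $k^{2-2n}$ and its modulation is of order $(H/\Lambda)^{2r+1}$. No smaller number of fields achieves this. With infinitely many fields, both the tail and the modulation are smaller than any power. We also give a sharp criterion for positivity and extend the finite-order result to inflation with varying $H$.

## I. INTRODUCTION AND MOTIVATION

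The anisotropy of the cosmic microwave background measures the power spectrum of quantum fluctuations produced during inflation. These fluctuations begin at very short wavelengths, so their spectrum may carry a trace of a high energy scale $\Lambda$. Modulations of order $H/\Lambda$ [1] and $(H/\Lambda)^2$ [2] have both been proposed. The short wavelengths also make the integral of the spectrum diverge, and one would like to remove this divergence without damaging the symmetry of de Sitter (dS) space or the observable part of the spectrum.

Mohsenzadeh, Tanhayi and Yusofi [3] approached this problem with the negative norm modes of Krein space quantization [4]. Using an "excited" dS mode, they obtained $P=(H/2\pi)^2[1+\frac14(H/\Lambda)^2]$; see [5] for later developments. Two difficulties remain in that calculation. The Hankel expansion of index $3/2$ ends after two terms, so the three-term excited mode does not solve the dS equation. Also, the subtracted spectrum, their Eq. (III.21), tends to a constant at large $k$, so $\langle\phi^2\rangle$ still diverges logarithmically.

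Other subtractions have been studied extensively. Second order adiabatic subtraction erases the massless spectrum altogether [6], and fourth order subtraction makes the spectrum negative over a range of scales [7]. Ferreiro and Torrenti [8] avoid both problems. Their massless spectrum is $(H/2\pi)^2[1-(1+\Lambda^2a^2/k^2)^{-3/2}]$, which is positive, falls as $k^{-2}$ and is modulated at order $(H/\Lambda)^3$. Its subtraction term is prescribed in momentum space, and the stress tensor requires separate subtractions [9]. The decay of such terms at late times is studied in [10]. Pauli–Villars fields [11] give a covariant regularization of cosmological correlators [12], and a Lee–Wick spectrum in dS was computed in [13]. As we shall see, however, Pauli–Villars fields can also make the spectrum negative.

In this paper we find auxiliary fields that keep the symmetry, keep the spectrum positive, and suppress both its ultraviolet tail and its modulation to any order, including infinite order. To our knowledge, no earlier construction has all these properties. The main result is given in Eqs. (III.22)–(III.24). The tools are classical: Nicholson's integral [14], the Ermakov–Lewis invariant [15], positivity arguments for Laplace transforms of the kind used in [16], and the weights of Richardson extrapolation [17]. Infinite regulator towers have appeared before in flat space, for example in [18].

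Section II gives two representations of the ordinary spectrum. In Section III we introduce the auxiliary fields and derive the results. Section IV discusses their scope.

## II. POWER SPECTRUM: BASIC SET-UP

We take $ds^2=dt^2-a(t)^2d\mathbf x^2$ and write $H=\dot a/a$ and $p=k/a$. Consider a scalar field of squared mass $m^2+\mu^2$, where the constant $\mu\geq0$ vanishes for the physical field. The rescaled mode $\psi=a^{3/2}\phi_k$ obeys

$$\ddot\psi+(\omega^2-V)\psi=0,\qquad \omega^2=p^2+\mu^2,\qquad V=\tfrac94H^2+\tfrac32\dot H-m^2. \tag{II.1}$$

Throughout, $t\in(-\infty,t_f)$ with $t_f\le\infty$. We assume that $H$ and $V$ are smooth, that $H\ge H_->0$, and that their derivatives of every positive order are absolutely integrable. Then $H$, $V$ and all their derivatives are bounded. The mass $m$ may depend on time. In dS, $H$ and $m$ are constant, and we call the field *light* if $0\le m\le3H/2$, that is, $0\le V\le 9H^2/4$.

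In conformal time $\eta$, the function $u=a\phi_k$ satisfies $u''+(k^2+O(a^2))u=0$, and $\int a^2d\eta=\int a\,dt$ converges in the past. There is therefore a solution asymptotic to $e^{-ik\eta}/\sqrt{2k}$. It satisfies

$$2\omega|\psi|^2\to1,\qquad \dot\psi/(\omega\psi)\to-i\qquad(t\to-\infty). \tag{II.2}$$

We use this vacuum for every field. In dS it is the Bunch–Davies vacuum. The power spectrum is

$$P_\mu=\frac{k^3}{2\pi^2}|\phi_k|^2=\frac{p^3}{4\pi^2}G_\mu,\qquad G_\mu=2|\psi|^2. \tag{II.3}$$

### A. Power spectrum in Hilbert space

In dS one has $G_\mu=\frac{\pi}{2H}[J_\nu^2(z)+Y_\nu^2(z)]$, with $z=p/H$ and $\nu^2H^2=V-\mu^2$. For $m=0$ this gives $P_0=(H/2\pi)^2(1+z^2)$. Nicholson's formula [14] states that, for $z>0$ and any complex $\nu$,

$$J_\nu^2(z)+Y_\nu^2(z)=\frac8{\pi^2}\int_0^\infty K_0(2z\sinh s)\cosh(2\nu s)\,ds .$$

Putting $s=H\tau/2$, we get

$$G_\mu=\frac2\pi\int_0^\infty K(\tau)\cos\big(\tau\sqrt{\mu^2-V}\big)\,d\tau,\qquad K(\tau)=K_0(X),\quad X=\frac{2p}{H}\sinh\frac{H\tau}2 . \tag{II.4}$$

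The kernel $K$ does not depend on the mass. It is positive and decreasing, is bounded by $K_0(p\tau)$, and decays faster than any Gaussian. It is also convex, since $K_0'=-K_1$ and $K_1'=-K_0-K_1/X$ give

$$K''(\tau)=p^2\Big[K_0(X)\cosh^2\frac{H\tau}2+\frac{K_1(X)}X\Big]>0 . \tag{II.5}$$

### B. Expansion at high frequency

On a general background we need the adiabatic expansion (compare [19]) with a remainder that is uniform in $k$, $t$ and $\mu$. Put $x=p^2/\omega^2\in(0,1]$, so that $\dot\omega=-Hx\omega$ and $\dot x=-2Hx(1-x)$. For $N\ge1$ define

$$g=\sum_{i=0}^{N-1}\frac{A_i}{\omega^{2i+1}},\qquad E=\tfrac12g\ddot g-\tfrac14\dot g^2+(\omega^2-V)g^2,$$

where $A_0=1$ and the $A_i$ are polynomials in $x$, $H$, $V$ and the derivatives of $H$ and $V$. For $1\le i<N$, the coefficient of $\omega^{-2i}$ in $E$ is $2A_i$ plus terms built from $A_0,\dots,A_{i-1}$. We choose $A_i$ to make it vanish. For example,

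$$A_1=\tfrac12V+\big(\tfrac12H^2-\tfrac14\dot H\big)x-\tfrac58H^2x^2 .$$

Then $E=1+O(\omega^{-2N})$, and both $E$ and $\omega g$ lie in $[\frac12,2]$ when $\omega$ exceeds some constant $\omega_N$.

A time derivative always produces a factor $x$ or a derivative of $H$ or $V$. Hence $|\dot E|\le C(x+\beta)\omega^{-2N}$, where $\beta(t)$ is integrable and independent of $k$ and $\mu$. Since $\omega$ decreases and $2NHx\,\omega^{-2N}=d(\omega^{-2N})/dt$, it follows that $\int_{-\infty}^t|\dot E|\,dt'\le C\omega(t)^{-2N}$.

For any real solution $v$ of (II.1), differentiation shows that

$$\mathcal I=g\Big(\dot v-\frac{\dot g}{2g}v\Big)^2+\frac Eg v^2\qquad\text{satisfies}\qquad \dot{\mathcal I}=\frac{\dot E}{g}v^2 . \tag{II.6}$$

Thus $|\dot{\mathcal I}|\le2|\dot E|\,\mathcal I$ as long as $\omega\ge\omega_N$.

Now fix any time $t$ and choose $v(t)=0$, $\dot v(t)=1$. The constant Wronskian $\psi\dot v-\dot\psi v$ equals $\psi(t)$. Evaluating it in the far past with (II.2) gives

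$$G_\mu(t)=\lim_{t'\to-\infty}\big(\dot v^2/\omega+\omega v^2\big)=\mathcal I(-\infty). \tag{II.7}$$

Since $\mathcal I(t)=g(t)$, we find $|\ln(G_\mu/g)|\le C\omega^{-2N}$ for $\omega(t)\geq\omega_N$. That is,

$$G_\mu=\sum_{i<N}\frac{A_i}{\omega^{2i+1}}+O(\omega^{-2N-1}),\qquad\omega\ge\omega_N . \tag{II.8}$$

With $\zeta=p^2/\mu^2$, each monomial here is $x^l\omega^{-2i-1}=\mu^{-2i-1}\zeta^l(1+\zeta)^{-l-i-1/2}$. The Taylor expansion of the last two factors through order $\zeta^{N-i-1}$ has remainder $O(\zeta^{N-i})$ on all of $\zeta\ge0$. Writing $\rho=\sqrt{p^2+H^2}$, we obtain

$$G_\mu=\sum_{i<N}\frac{B_i}{\mu^{2i+1}}+O\Big(\frac{\rho^{2N}}{\mu^{2N+1}}\Big),\qquad \mu\ge\omega_N . \tag{II.9}$$

Here $B_i=O(\rho^{2i})$ is a polynomial in $p^2$ with leading term $\binom{-1/2}{i}p^{2i}$. In particular, $B_0=1$ and $B_1=\frac12(V-p^2)$. The case $N=0$ of (II.9) follows from (II.8) with $N=1$. All constants depend only on $N$ and the background. For a light field in dS we may scale $H$ to one, so the constants and $\omega_N/H$ depend only on $N$.

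## III. POWER SPECTRUM IN KREIN SPACE

A *system* of auxiliary fields consists of distinct numbers $q_j>0$ and real nonzero weights $c_j$ with $\sum|c_j|<\infty$, all independent of $H$ and $\Lambda$. The field $\phi_j$ solves (II.1) with $\mu=\mu_j=q_j\Lambda$. Its ladder operators have the commutator $\mathrm{sgn}(c_j)\,\delta(\mathbf k-\mathbf k')$, so the total state space is a Krein space. The field $\Phi=\phi+\sum_j|c_j|^{1/2}\phi_j$ has the spectrum

$$P=P_0+\sum_jc_jP_{\mu_j}. \tag{III.10}$$

In dS every auxiliary term comes from an invariant two-point function. The same holds for the physical term when $m>0$. For $m=0$ the physical field has its usual zero mode problem [20], and invariance holds for correlators of field differences.

Let $\sigma(\alpha)=\sum_jc_jq_j^\alpha$. For $n\ge1$ and $r\ge0$, we say that the system has *type* $(n,r)$ if

$$\sigma(0)=-1,\qquad\sigma(2l)=0\quad(1\le l<n),\qquad\sigma(-2i-1)=0\quad(0\le i<r). \tag{III.11}$$

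To see what these conditions mean, consider a finite system. In the large $p$ expansion of (II.8), the coefficient of $p^{-2l-1}$ is a polynomial of degree exactly $l$ in $\mu^2$. The first $n$ conditions are therefore necessary and sufficient for $P=O(p^{2-2n})$. By (II.9), the last $r$ conditions are necessary and sufficient for $P-P_0=O(\Lambda^{-2r-1})$ at every fixed $p$. For large $\Lambda$ they give, uniformly in $k$ and $t$,

$$P-P_0=\frac{p^3}{4\pi^2}\Big[\frac{\sigma(-2r-1)\,B_r}{\Lambda^{2r+1}}+O\Big(\frac{\rho^{2r+2}}{\Lambda^{2r+3}}\Big)\Big]. \tag{III.12}$$

Only odd powers of $1/\Lambda$ occur. In particular, such a system cannot produce a term of order $(H/\Lambda)^2$.

For $L$ fields, $\sigma$ is a sum of $L$ real exponentials, and by Rolle's theorem it has at most $L-1$ real zeros. Hence

$$L\ge n+r . \tag{III.13}$$

The same count shows that, for any $n+r$ distinct $q_j$, the linear equations (III.11) have a unique solution. Its weights are all nonzero, and $\sigma(2n)$ and $\sigma(-2r-1)$ do not vanish. We call such a system *minimal*. The ordinary Pauli–Villars systems are the minimal ones with $r=0$. It remains to determine the sign of $P$.

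### A. Criterion for positivity in de Sitter space

Define

$$s_\mu(\tau)=\frac{1-\cos(\tau\sqrt{\mu^2-V})}{\mu^2-V}\ge0,\qquad S=s_0+\sum_jc_js_{\mu_j}.$$

We insert (II.4) into (III.10) and integrate by parts twice. There are no boundary terms, because $S(0)=S'(0)=0$ and $K$ is only logarithmically singular. This gives the exact formula

$$P=\frac{p^3}{2\pi^3}\int_0^\infty KS''\,d\tau=\frac{p^3}{2\pi^3}\int_0^\infty(-K')S'\,d\tau=\frac{p^3}{2\pi^3}\int_0^\infty K''S\,d\tau . \tag{III.14}$$

The Laplace transform of $S$ is

$$\hat S(s)=\frac{\Delta(s^2-V)}s,\qquad\Delta(u)=\frac1u+\sum_j\frac{c_j}{u+\mu_j^2}.$$

The function $\Delta$ is analytic for $u>0$, and $u\Delta(u)\to1$ as $u\downarrow0$, so $S$ is not identically zero. By (II.5), $S\ge0$ then implies $P>0$.

For the converse, hold $V$ and the $\mu_j$ fixed, so that $S$ is fixed. Choose $\tau_0>0$, put $p=He^{-H\tau_0/2}$ and let $H\to\infty$. Then $X=e^{H(\tau-\tau_0)/2}(1-e^{-H\tau})$, and $K/H\to\frac12\max(\tau_0-\tau,0)$. From $K_0(X)\le C\ln(1+1/X)$ we have

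$$\frac{K}{H}\le\frac CH\Big[\ln\big(1+e^{-H(\tau-\tau_0)/2}\big)-\ln\big(1-e^{-H\tau}\big)\Big].$$

The right side decreases with $H$. Once $H>2\sqrt{|V|}$, it is integrable against $|S''|\le Ce^{\tau\sqrt{|V|}}$. Dominated convergence in (III.14) now gives $P/(p^3H)\to S(\tau_0)/4\pi^3$. Thus, for fixed $V$ and $\mu_j$,

$$P>0\ \text{ for all }p\text{ and }H\quad\Longleftrightarrow\quad S(\tau)\ge0\ \text{ for all }\tau\geq 0 . \tag{III.15}$$

To illustrate the criterion, take $n$ ordinary Pauli–Villars fields and a light physical field. The conditions (III.11) say that $\Delta=O(u^{-n-1})$ at infinity, so

$$\Delta(u)=\frac1u\prod_{j=1}^n\frac{\mu_j^2}{u+\mu_j^2},\qquad \hat S(s)=\frac{s^{n-1}}{s^2-V}\prod_{j=1}^n\mu_j^2\,\hat s_{\mu_j}(s). \tag{III.16}$$

For $n=1,2,3$ the prefactor is the transform of $\sinh(\tau\sqrt V)/\sqrt V$, of $\cosh(\tau\sqrt V)$, and of $\delta(\tau)+\sqrt V\sinh(\tau\sqrt V)$, respectively. Hence $S$ is a convolution of nonnegative terms. *Up to three Pauli–Villars fields always give a positive spectrum.*

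This is false for every $n\ge4$. Take $V=0$ and let all $\mu_j\to1$, so that $\hat S\to s^{-3}(1+s^2)^{-n}$. The poles at $\pm i$ produce an oscillation of amplitude proportional to $\tau^{n-1}$, which overcomes the quadratic term from $s=0$. Thus $S$ takes negative values, and by continuity it does so for nearby distinct masses as well.

Negative spectra also occur for $m=0$, however heavy the regulators are. Fix $p$ and $H$ and put $h(u)=(G_0-G_{\sqrt u})/u$. By (II.4), $h$ is entire and nonconstant, and it grows more slowly than any exponential as $u\to-\infty$. The sum (III.10) is a divided difference in $\mu^2$, and as the $n$ values $\mu_j^2$ merge at $u$,

$$\frac{4\pi^2P}{p^3}\to\frac{(-1)^{n-1}u^nh^{(n-1)}(u)}{(n-1)!}.$$

Suppose that, at arbitrarily large values of $u$, this were nonnegative for all $n$. Taylor expansion about those points would give $(-1)^lh^{(l)}\ge0$ on the whole real line, for every $l$. By Bernstein's theorem [21], $h(u)=\int_0^\infty e^{-us}d\lambda(s)$ for a positive measure $\lambda$. As $h$ is not constant, it would grow at least exponentially as $u\to-\infty$, a contradiction. Hence at any prescribed wavenumber some arbitrarily heavy Pauli–Villars system has $P<0$. The masses must be chosen with care.

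### B. Auxiliary fields of any order

For $1\le n\le\infty$ and $0\le r\le\infty$, we take $q_j=3^j$, with integers $j$ in the range $-r\le j\le n-1$. The weights are defined by

$$\sum_jc_jw^j=Q(w)=-\prod_{1\le l<n}\frac{1-9^{-l}w}{1-9^{-l}}\ \prod_{0\le i<r}\frac{1-3^{-2i-1}w^{-1}}{1-3^{-2i-1}} . \tag{III.17}$$

Since $\sigma(\alpha)=Q(3^\alpha)$, this system has type $(n,r)$, and it is minimal when finite. The weights alternate in sign, and the fields with even $j$ have negative norm. Therefore

$$\sum_j|c_j|q_j^\alpha=-Q(-3^\alpha)\le C_\alpha \tag{III.18}$$

for every real $\alpha$, uniformly in $n$ and $r$. The products converge locally uniformly for $w\ne0$, so the infinite systems are limits of the finite ones in each of these weighted norms.

Put

$$T(y)=1+\sum_jc_j\cos(3^jy),\qquad U(y)=\int_0^yT(y')\,dy' .$$

The main step is to prove that $U\ge0$. It suffices to treat finite $n$ and $r$.

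First let $r=0$. Denote the functions by $T_n$ and $U_n$, and set $T_0=1$. By (III.16), $\hat T_n(s)=s^{-1}\prod_{j=0}^{n-1}(1+s^2/9^j)^{-1}$. For $n\ge1$ this gives

$$T_n(0)=0,\qquad T_n'(y)=\int_0^y\cos(y-y')\,T_{n-1}(3y')\,dy' .$$

If $T_{n-1}\ge0$, then $T_n$ is nondecreasing on $[0,\pi/2]$. All its frequencies are odd, so $T_n(\pi-y)=2-T_n(y)$, and it is nondecreasing on $[0,\pi]$. Being even and $2\pi$-periodic, it is nonnegative everywhere. By induction, $T_n\geq0$ for every $n$.

It follows that $U_n$ is nondecreasing, and convex on $[0,\pi]$. Also $U_n(l\pi)=l\pi$ for integers $l$, and $U_n(2\pi-y)=2\pi-U_n(y)$. These facts give the following bounds.

- For $0\le y\le\pi/2$: $U_n(3y)\ge U_n(2y)\ge2U_n(y)$.
- For $\pi/2\le y\le\pi$: $U_n(3y)\ge2\pi-U_n(\pi/2)\ge3\pi/2$, while $U_n(y)\le\pi$.
- For $l\pi\le y\le(l+1)\pi$ with $l\ge1$: $U_n(3y)\ge3l\pi$, while $U_n(y)\le2l\pi$.

In terms of the dilation $(\mathcal Df)(y)=f(y/3)$, we have shown that

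$$0\le\mathcal DU_n\le\tfrac23U_n\qquad(y\ge0). \tag{III.19}$$

Now let $r\ge1$. Since $T=-\sum_jc_j(1-\cos3^jy)$, a factor $w^{-1}$ in (III.17) acts on $T$ as $\mathcal D$, and on $U$ as $3\mathcal D$. Hence

$$U=\gamma\prod_{i=1}^{r-1}(1-9^{-i}\mathcal D)\,W,\qquad W=(1-\mathcal D)U_n,\qquad\gamma=\prod_{i=0}^{r-1}(1-3^{-2i-1})^{-1}>1 .$$

By (III.19), $W\ge U_n/3$ and $0\le\mathcal DW\le\mathcal DU_n\le2W$. Thus $0\le\mathcal D^lW\le2^lW$ for all $l$. We expand the product and bound every term except the first in absolute value. The result is

$$U\ge\Big[2-\prod_{i\ge1}(1+2\cdot9^{-i})\Big]W\ge(2-e^{1/4})W\ge\tfrac15U_n . \tag{III.20}$$

So $U\ge0$ and $U(\pi)\ge\pi/5$ for all $n$ and $r$, finite or infinite.

To pass from $U$ to the spectrum, we use

$$\frac{\sin(\tau\sqrt{\mu^2-V})}{\sqrt{\mu^2-V}}=\int_0^\tau I_0\big(\sqrt{V(\tau^2-y^2)}\big)\cos(\mu y)\,dy .$$

This identity follows by termwise integration, since both sides equal $\sum_l(V-\mu^2)^l\tau^{2l+1}/(2l+1)!$. Summing over the fields and integrating by parts, we find

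$$S'(\tau)=\int_0^\tau I_0\,T(\Lambda y)\,dy=\frac1\Lambda\Big[U(\Lambda\tau)+\int_0^\tau(-\partial_yI_0)\,U(\Lambda y)\,dy\Big], \tag{III.21}$$

where $I_0$ has the same argument as before. Its power series shows that, for $0<y<\tau$, the factor $-\partial_yI_0$ is nonnegative and strictly increasing in $V\ge0$. By (III.14) and (III.20), $P$ is therefore positive for a light field, and strictly decreasing in $m$.

We next bound the tail. For finite $N\le n$, Taylor's theorem with (III.11) and (III.18) gives $|T(y)|\le C_Ny^{2N}$. Since $I_0\le e^{3H\tau/2}$, we have

$$S'\le f,\qquad f(\tau)=C_N\Lambda^{2N}\tau^{2N+1}e^{3H\tau/2}.$$

For $p\ge2H$ it follows that

$$\int_0^\infty(-K')S'\,d\tau\le\int_0^\infty Kf'\,d\tau\le\int_0^\infty K_0(p\tau)f'\,d\tau\le C_N'\Lambda^{2N}p^{-2N-1}.$$

Finally we bound the modulation. Equation (II.4) gives $0<G_\mu\le G_0$. It also gives $G_0\ge2K_0(2)/(\pi\rho)$, because $X<2$ for $\tau\le1/\rho$. Hence, for every $\mu>0$,

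$$\Big|G_\mu-\sum_{i<N}\frac{B_i}{\mu^{2i+1}}\Big|\le C_N\Big(\frac\rho\mu\Big)^{2N+1}G_0 .$$

For $\mu\ge\omega_N$ this is (II.9). For $\mu<\omega_N$ the ratio $\rho/\mu$ is bounded below, and each term on the left obeys the bound separately. When $N\le r$, the terms containing $B_i$ cancel in the sum over fields, and (III.18) controls the remainders.

We can now state the main result. *For the system (III.17) and a light field in dS, at every $k$, $t$, $H$ and $\Lambda$,*

$$P>0,\quad\text{and }P\text{ decreases strictly with }m; \tag{III.22}$$

$$P\le C_N\,p^2\Big(\frac\Lambda p\Big)^{2N}\qquad\text{for }p\ge2H\text{ and every integer }0\le N\le n; \tag{III.23}$$

$$\Big|\frac P{P_0}-1\Big|\le C_N\Big(\frac{\sqrt{p^2+H^2}}{\Lambda}\Big)^{2N+1}\qquad\text{for every integer }0\le N\le r. \tag{III.24}$$

*The constants depend only on $N$.*

Thus $\langle\Phi^2\rangle$ is ultraviolet finite for $n\ge2$, and $\langle(\nabla\Phi)^2\rangle$ is finite for $n\ge3$. For $n=r=\infty$, every spatial derivative of $\Phi$ has finite variance, and the modulation at horizon crossing is smaller than every power of $H/\Lambda$.

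As an example, take $m=0$ and $(n,r)=(2,1)$. The auxiliary masses are $\Lambda/3$, $\Lambda$ and $3\Lambda$, with weights $\frac9{16}$, $-\frac74$ and $\frac3{16}$. Then $\sigma(-3)=\frac{121}9$, and at fixed $z=k/aH$ Eq. (III.12) becomes

$$P=\Big(\frac H{2\pi}\Big)^2\Big[1+z^2+\frac{121}{72}z^3(9-4z^2)\Big(\frac H\Lambda\Big)^3+O\Big(\frac{H^5}{\Lambda^5}\Big)\Big]. \tag{III.25}$$

In [3, 8] the flat space term $z^2$ is removed as well. This can be done here without losing symmetry or positivity, because the flat modes $e^{\pm ik\eta}/\sqrt{2k}$ are exact dS modes for $m^2=2H^2$. We add a second copy of all the fields, with this value of $m$ and with the norms reversed. The spectrum becomes $\tilde P=P|_{m=0}-P|_{m^2=2H^2}$. By (III.22) it is positive, and it obeys (III.23). For $n=r=\infty$, Eq. (III.24) gives

$$\tilde P=\Big(\frac H{2\pi}\Big)^2\Big[1+O\Big(\frac{H^N}{\Lambda^N}\Big)\Big]\qquad\text{for every }N, \tag{III.26}$$

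as $H/\Lambda\to0$, uniformly for $k\le aH$.

### C. Inflation with varying $H$

We return to the general background of Section II and assume in addition that $V\ge V_->0$. For $m=0$ this holds throughout inflation, since $-\dot H<H^2$ implies $V>\frac34H^2$. We allow *any* minimal system of finite type $(n,r)$, and use units with $H_-=1$.

The leading term of (II.8) contributes $F(p/\Lambda)/p$ to $4\pi^2P/p^3$, where

$$F(y)=1+\sum_j\frac{c_j\,y}{\sqrt{y^2+q_j^2}} .$$

With $\xi=y^2/(1+y^2)$ and $\ell_j=\xi+q_j^2(1-\xi)$, one has

$$F'(y)=(1-\xi)^{3/2}Z(\xi),\qquad Z=\sum_jc_jq_j^2\,\ell_j^{-3/2}.$$

A sum $\sum_{j=1}^Lb_j\ell_j^\alpha$ with $\alpha<0$ and $b_j\ne0$ has at most $L-1$ zeros in $[0,1]$, counted with multiplicity. Indeed, dividing by $\ell_L^\alpha$ and differentiating gives $\ell_L^{-\alpha-1}$ times a sum of the same kind with $L-1$ terms, so Rolle's theorem applies inductively.

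By (III.11), $Z$ already has $r$ zeros at $\xi=0$ and $n-1$ zeros at $\xi=1$. It can have no others. Hence $F$ decreases strictly from $F(0)=1$ to $F(\infty)=0$. Since $\sigma(2n)\ne0$, there is a constant $c>0$ with

$$F(y)\ge c\min(1,y^{-2n}). \tag{III.27}$$

Now use (II.8) with $N=n+1$. A monomial in it has the form $p^{-2i-1}(1+\mu^2/p^2)^{-l-i-1/2}$. By Taylor's theorem and (III.11), its weighted sum over the physical and auxiliary fields is at most $Cp^{-2i-1}\min(1,(\Lambda/p)^{2n})$ in absolute value. The remainders are $O(p^{-2n-3})$, and for $p,\Lambda\ge1$ they obey the same bound with $i=1$. Together with (III.27), this gives

$$P=\frac{p^2}{4\pi^2}F(p/\Lambda)\big[1+O(p^{-2})\big] \tag{III.28}$$

for large $p$, uniformly in $t$ and in $\Lambda\ge1$. So $P>0$ for $p\ge p_1$, where $p_1\ge\max(\omega_N,\sqrt{V_-})$ does not depend on $\Lambda$.

For $p(t)\le p_1$ we need a lower bound on $G_0(t)$. Let $v$ be the solution in (II.7) with $\mu=0$. Let $t_1\le t$ be the time at which $p=p_1$. Let $t_2$ be the time at which $p^2=V_-$ if this occurs before $t$, and otherwise put $t_2=t$.

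On $[t_2,t]$ we have $\ddot v=(V-p^2)v$ with a nonnegative coefficient, unless the interval is a single point. Integrating backwards from $v(t)=0$, $\dot v(t)=1$ therefore gives $\dot v(t_2)\ge1$. The interval $[t_1,t_2]$ has length at most $\ln(p_1/\sqrt{V_-})$, and the coefficient of the equation is bounded on it. Gronwall's inequality then bounds $v^2+\dot v^2$ from below at $t_1$, and so it bounds $\mathcal I(t_1)$ from below.

By (II.6), $\mathcal I(-\infty)$ and $\mathcal I(t_1)$ differ by a bounded factor. Equation (II.7) now gives $G_0(t)\ge c'>0$, uniformly in $k$ and $t$. On the other hand, (II.9) gives $\sum_j|c_j|G_{\mu_j}\le C/\Lambda$ for large $\Lambda$. We conclude that there is a $\Lambda_0$, depending only on the background and the system, such that

$$P(k,t)>0\qquad\text{for all }k\text{ and }t,\text{ whenever }\Lambda\ge\Lambda_0 . \tag{III.29}$$

The tail of this spectrum is given by (III.28), and its modulation by (III.12).

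## IV. CONCLUSIONS

We have computed the power spectrum of a light scalar field with auxiliary fields that are exact, symmetric solutions in dS. For the masses and weights (III.17), the spectrum is positive on all scales, with no assumption on $H/\Lambda$. A tail $k^{2-2n}$ and a modulation of order $(H/\Lambda)^{2r+1}$ are obtained with $n+r$ fields, which is the least possible number. One infinite system makes both smaller than any power. For varying $H$, positivity was proved at every finite order for sufficiently large $\Lambda$; we have not proved it there at infinite order.

A modulation of order $(H/\Lambda)^2$ is thus not a consequence of finiteness and symmetry. For a finite system with fixed weights, the modulation begins at an odd power, and every odd power can be realized. This does not exclude the even powers that arise from higher derivative terms in the physical action [2].

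The results concern free fields at finite $\Lambda$, and they leave the usual infrared divergence of the massless variance untouched. Positivity means that $P$ is the spectrum of an ordinary Gaussian random field on each time slice. It cannot be extended to $\dot\Phi$ by any choice of auxiliary fields: a finite and invariant $\langle\partial_\alpha\Phi\,\partial_\beta\Phi\rangle$ is proportional to $g_{\alpha\beta}$, so a positive gradient variance forces $\langle\dot\Phi^2\rangle<0$.

---

[1] U. H. Danielsson, Phys. Rev. D 66, 023511 (2002) [hep-th/0203198].

[2] N. Kaloper, M. Kleban, A. Lawrence and S. Shenker, Phys. Rev. D 66, 123510 (2002) [hep-th/0201158].

[3] M. Mohsenzadeh, M. R. Tanhayi and E. Yusofi, Eur. Phys. J. C 74, 2920 (2014) [arXiv:1306.6722].

[4] J. P. Gazeau, J. Renaud and M. V. Takook, Class. Quant. Grav. 17, 1415 (2000) [gr-qc/9904023].

[5] *Non-linear trans-Planckian corrections of spectra due to the non-trivial initial states* [arXiv:1410.1298]; *Quasi-de Sitter solution, negative norm state and Krein space in cosmology* [arXiv:2306.02023].

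[6] L. Parker [hep-th/0702216].

[7] F. Finelli, G. Marozzi, G. P. Vacca and G. Venturi, Phys. Rev. D 76, 103528 (2007) [arXiv:0707.1416]; Y. Zhang, X. Ye and B. Wang [arXiv:1903.10115].

[8] A. Ferreiro and F. Torrenti, Phys. Lett. B 840, 137868 (2023) [arXiv:2212.01078], Eq. (37) at $m=0$.

[9] A. Ferreiro, S. Monin and F. Torrenti, Phys. Rev. D 109, 045015 (2024) [arXiv:2311.08986].

[10] S. Pla and B. A. Stefanek [arXiv:2402.14910]; C. Durán Romero, L. J. Garay, M. Martín-Benito and R. B. Neves [arXiv:2606.20915].

[11] W. Pauli and F. Villars, Rev. Mod. Phys. 21, 434 (1949).

[12] S. Weinberg, Phys. Rev. D 83, 063508 (2011) [arXiv:1011.1630]; D. Marolf and I. A. Morrison, Phys. Rev. D 84, 044040 (2011) [arXiv:1010.5327].

[13] Y. S. Myung and T. Moon [arXiv:1412.7263].

[14] G. N. Watson, A Treatise on the Theory of Bessel Functions, Cambridge University Press (1944), §13.73.

[15] H. R. Lewis, Phys. Rev. Lett. 18, 510 (1967).

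[16] R. Askey and H. Pollard, SIAM J. Math. Anal. 5, 58 (1974); J. L. Fields and M. E. H. Ismail, SIAM J. Math. Anal. 6, 551 (1975).

[17] L. F. Richardson and J. A. Gaunt, Phil. Trans. R. Soc. A 226, 299 (1927).

[18] P.-M. Ho and Y.-Y. Tian [hep-th/0410248].

[19] C. Lüders and J. E. Roberts, Commun. Math. Phys. 134, 29 (1990).

[20] B. Allen, Phys. Rev. D 32, 3136 (1985).

[21] D. V. Widder, The Laplace Transform, Princeton University Press (1941), Ch. IV.
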